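\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}

\title{Effective criteria for uniform K-stability of spherical varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We weaken the hypothesis of Delcroix's criterion for $G$-uniform K-stability of polarized spherical varieties. It follows that on every $\bbQ$-Fano spherical variety, a barycenter condition decides uniform K-stability near the anticanonical class. For a class of rank two varieties containing all those of dimension three, we give a necessary and sufficient condition valid for every polarization: it is enough to test maxima of three affine functions. In contrast, for Kähler classes on rank two varieties of any fixed dimension at least five, no bound on the number of affine functions exists.
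\end{abstract}

\maketitle

\section{Introduction}

Donaldson \cite{Don02} showed that the K-stability of a polarized toric variety is governed by a linear functional on the convex functions of its moment polytope. Delcroix \cite{Del23} extended this description to spherical varieties, and by Odaka's appendix to that paper, a smooth $G$-uniformly K-stable spherical variety carries a constant scalar curvature Kähler (cscK) metric. The resulting condition involves infinitely many parameters and a uniform constant. We study when it can be replaced by a finite-dimensional condition, in the spirit of the effective Yau--Tian--Donaldson problem of \cite{Del25}.

Let $(X,L)$ be a polarized $G$-spherical variety of rank $r$, with polytope $\Delta$ and valuation cone $\cV$. Written for convex functions, Delcroix's functional is
\begin{equation}\label{eq_L}
\cL(f)=\int_{\partial\Delta}fP\,d\sigma-\int_\Delta fF\,d\mu ,
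\end{equation}
where $P$ and $F$ are polynomials recalled in Section~\ref{sec_background}. Call a function \emph{trivial} if it is affine with slope in the linear part $\Lin(\cV)$ of $\cV$. We say that $\cL$ is \emph{$m$-positive} if $\cL(f)\geq0$ whenever $f$ is a maximum of $m$ real affine functions with slopes in $-\cV$, with equality only if $f$ is trivial on $\Delta$. Uniform K-stability implies $m$-positivity for all $m$. For $m=1$ this is the barycenter condition of \cite{Del23}, equivalent to K-polystability with respect to $G$-equivariant special test configurations.

Choose an origin in the interior of $\Delta$, and write the facets as $E_i=\Delta\cap\{u_i=n_i\}$, with $u_i$ the primitive outer normals. Theorem~1.2 of \cite{Del23} says that $1$-positivity implies uniform K-stability if a certain function $K+J$ is non-positive at every point of $\Delta$. Our first result only needs an inequality between integrals. For $\theta$ in the relative interior of $E_i$ and $0\leq s\leq1$, set
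\[
W(s,\theta)=\frac{1-s}{n_i}P(\theta)-\int_s^1(t-s)F(t\theta)\,t^{r-1}dt .
\]

\begin{thm}\label{thm_radial}
Assume that $W(s,\theta)>0$ for all $\theta$ and all $0<s<1$. Then $(X,L)$ is $G$-uniformly K-stable if and only if $\cL$ is $1$-positive.

The assumption holds whenever $K+J\leq0$. If $F(0)\geq0$, it is equivalent to
\begin{equation}\label{eq_boundary}
P(\theta)\geq n_i\int_0^1F(t\theta)\,t^r dt\qquad\text{for all $i$ and all }\theta\in E_i .
\end{equation}
\end{thm}

The assumption can hold when $K+J\leq0$ fails for every choice of origin (Remark~\ref{rem_strict}). It is also stable under perturbation of the anticanonical class, even where $P$ vanishes. This gives the next statement, which is proved in \cite[Section~11]{Del23} for Gorenstein toroidal horospherical and non-Hermitian symmetric varieties, and expected there in general.

\begin{cor}\label{cor_Fano}
Let $X$ be any $\bbQ$-Fano $G$-spherical variety. For all polarizations in a neighborhood of $c_1(X)$, $G$-uniform K-stability is equivalent to K-polystability with respect to $G$-equivariant special test configurations.
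\end{cor}

One would prefer a criterion with no assumption on the polarization. In rank one, $1$-positivity is always enough \cite{RK1}. For toric surfaces it is not, but $2$-positivity is \cite{Don02,WZ11}. The natural next question is whether $m$-positivity, for some fixed $m$, is enough for all spherical varieties of rank two. Below, $M$ is the spherical lattice and $R_X^+$ is the set of positive roots not orthogonal to the moment polytope.

\begin{thm}\label{thm_three}
Let $X$ be a spherical variety of rank two. Assume that the linear forms $\langle\alpha,\cdot\rangle$, $\alpha\in R_X^+$, restrict on $M\otimes\bbR$ to non-negative multiples of a single linear form. Then for every polarization $L$, the pair $(X,L)$ is $G$-uniformly K-stable if and only if $\cL$ is $3$-positive. If $X$ has no color of type $a$, then $2$-positivity suffices.
\end{thm}

The theorem applies to every spherical threefold of rank two, smooth or not, since $R_X^+$ then has one element. It also applies to all compactifications of $\GL_2$, and to rank two horospherical varieties whose open orbit fibers over a flag manifold of Picard rank one. It settles, for all line bundles, the question left open in \cite[Section~9]{Del23}.

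\begin{cor}\label{cor_quadric}
The blowup of the quadric threefold along a smooth conic admits a cscK metric in the class of every ample line bundle.
\end{cor}

For general varieties of rank two, the answer to the question is negative. The functional \eqref{eq_L} makes sense for the moment polytope of any Kähler class.

\begin{thm}\label{thm_unbounded}
For all $n\geq5$ and $m\geq1$, there is a smooth projective horospherical variety of dimension $n$ and rank two, with a Kähler class for which $\cL$ is $m$-positive but takes a negative value on a convex function. This class contains no cscK metric.
\end{thm}

We do not claim that these classes are rational, and the Picard rank may grow with $m$. Fourfolds not covered by Theorem~\ref{thm_three} remain open.

The closest earlier work in rank two is that of Li and Zhou \cite{LZ21}. For a semistable variety whose moment polytope extends to a convex polytope invariant under the little Weyl group, they state that a non-trivial zero of $\cL$ can be replaced by a simple piecewise linear one. This overlaps with the last sentence of Theorem~\ref{thm_three}. Their argument rests on a general assertion that convex minimizers of such functionals solve the homogeneous Monge--Ampère equation. The example behind Theorem~\ref{thm_unbounded} shows that this assertion needs further hypotheses (Remark~\ref{rem_MA}), and we do not use it.

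Several of our tools are borrowed. Decomposing $\Delta$ along rays goes back to Zhou and Zhu \cite{ZZ08}, and is used in \cite{Del23,DJ23}. Counting sign changes of a second derivative is classical in rank one \cite{Hwa94}. The study of the contact sets of a zero of $\cL$ follows \cite{Don02,WZ11}, and the convex order on measures appears in this context in \cite{Sze08}.

Sections~\ref{sec_background} and~\ref{sec_compact} contain background and a compactness lemma. Theorem~\ref{thm_radial} is proved in Section~\ref{sec_radial}, and Corollary~\ref{cor_Fano} in Section~\ref{sec_Fano}. Section~\ref{sec_three} proves Theorem~\ref{thm_three}, which we apply to the blown-up quadric in Section~\ref{sec_example}. The examples of Theorem~\ref{thm_unbounded} are built in Section~\ref{sec_unbounded}.

\section{Background on polarized spherical varieties}\label{sec_background}

\subsection{Combinatorial data}
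We follow \cite[Section~3]{Del23}. Let $N$ be the dual of $M$, and let $\cK=-\cV\subset N\otimes\bbR$. The moment polytope is $\chi+\Delta$ with $\Delta\subset M\otimes\bbR$, and changing $\chi$ amounts to changing the origin. Let $\varpi$ be the half sum of the positive roots, and put
\[
\ell_\alpha(x)=\frac{\langle\alpha,x+\chi\rangle}{\langle\alpha,\varpi\rangle},\qquad
P=\prod_{\alpha\in R_X^+}\ell_\alpha,\qquad
F=P\Big(S-\sum_{\alpha\in R_X^+}\frac2{\ell_\alpha}\Big).
\]
The $\ell_\alpha$ are positive on $\Int\Delta$, so \emph{$F/P$ is concave} there. The measures $d\mu$ and $d\sigma$ are normalized by the lattice, and we write $d\nu=P\,d\sigma$. The constant $S$ is fixed by $\cL(1)=0$. It equals $n(-K_X\cdot L^{n-1})/L^n$, where $n=\dim X=r+\operatorname{Card}(R_X^+)$.

We use the following standard facts; see \cite{Lun97} and \cite[Sections~17 and~30]{Tim11}.
\begin{enumerate}
\item[(S1)] If $\chi$ is the weight of a rational Borel eigensection of $L$ with divisor $\sum n_DD$, then $\Delta$ is defined by the inequalities $\varrho(D)+n_D\geq0$, where $D$ runs over the Borel-stable prime divisors. If $D$ is $G$-stable, then $\varrho(D)\in N$ is primitive and lies in $\cV$.
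\item[(S2)] Any other $D$ is a color, moved by some simple root $\alpha$. If $D$ has type $a$, then $\alpha$ is a spherical root, it moves exactly two colors, and $\varrho(D)(\alpha)=1$. Otherwise $\varrho(D)+n_D$ is a positive multiple of $\ell_\alpha$.
\item[(S3)] The cone $\cK$ is dual to the cone generated by the spherical roots. These are linearly independent elements of $M$, and are non-negative combinations of positive roots.
\end{enumerate}

\subsection{K-stability}
A function $g\colon\Delta\to\bbR\cup\{+\infty\}$ is \emph{admissible} if it is convex, lower semicontinuous and finite on $\Int\Delta$, and its subgradients at interior points lie in $\cK$. By \cite[Theorem~1.1]{Del23}, $(X,L)$ is $G$-uniformly K-stable if and only if, for some $\varepsilon>0$,
\begin{equation}\label{eq_uniform}
\cL(g)\geq\varepsilon\inf_{l\in\Lin(\cV)}\int_\Delta\big(g+l-\min(g+l)\big)P\,d\mu
\end{equation}
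for all rational piecewise linear admissible $g$. By uniform approximation, \eqref{eq_uniform} then holds for real piecewise linear $g$, so $\cL$ is $m$-positive for all $m$. Only the converse implications in Theorems~\ref{thm_radial} and~\ref{thm_three} need a proof.

Assume $0\in\Int\Delta$, and fix a normed complement $\mathcal W$ of $\Lin(\cV)$. A \emph{normalized} function is an admissible function written as
\[
g=p+f,\qquad p\in\mathcal W\cap\cK,\quad f\geq f(0)=0,\quad |p|+\int_\Delta fP\,d\mu=1 .
\]
Normalized functions are non-trivial. Any continuous non-trivial admissible function can be normalized by subtracting a trivial function and scaling. The infimum in \eqref{eq_uniform} is bounded on normalized functions. So if $\cL$ is $1$-positive and $(X,L)$ is not $G$-uniformly K-stable, there are continuous normalized $g_k$ with $\limsup\cL(g_k)\leq0$.

We write $h^+=\max(h,0)$ and $h^-=\max(-h,0)$.

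\section{A compactness result}\label{sec_compact}

We need a version of Donaldson's compactness argument that allows $P$ to vanish and the polytope to move. A \emph{datum} consists of a polytope $\Delta$ with $0\in\Int\Delta$, affine functions $\ell_1,\dots,\ell_q$ positive on $\Int\Delta$, constants $c_j>0$ and $S$, and a finite measure $\nu$ on $\partial\Delta$. It defines
\[
P=\prod_j\ell_j,\qquad F=P\Big(S-\sum_j\frac{c_j}{\ell_j}\Big),\qquad \cL(f)=\int f\,d\nu-\int_\Delta fF\,d\mu .
\]
It is \emph{regular} if $\nu\geq\delta P\,ds$ for some $\delta>0$, where $ds$ is Euclidean area. Convergence of data means convergence of the polytopes, the functions and the constants, and weak convergence of the measures. Normalized functions \emph{converge} if $p_k\to p$, $f_k\to f$ locally uniformly on $\Int\Delta$, and the limit $p+f$, extended to $\partial\Delta$ by radial limits, is again normalized.

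\begin{lem}\label{lem_compact}
Consider a convergent sequence of data, and continuous normalized functions $g_k$.
\begin{enumerate}
\item If the data are regular with a common $\delta$, and $\cL_k(g_k)$ is bounded above, then a subsequence of $(g_k)$ converges.
\item If $g_k$ converges to $g$, then $\cL(g)\leq\liminf\cL_k(g_k)$. If moreover each $g_k$ is a maximum of $m$ affine functions, then so is $g$.
\end{enumerate}
\end{lem}

\begin{proof}
Write
\begin{equation}\label{eq_split}
\cL_k(f_k)=\int f_k\,d\nu_k+\sum_jc_{j,k}\int\frac{f_kP_k}{\ell_{j,k}}\,d\mu-S_k\int f_kP_k\,d\mu .
\end{equation}

(1) The convex functions $f_k$ are locally bounded in $L^1$, so a subsequence converges locally uniformly, and we may assume that $p_k$ converges. It remains to see that $f_kP_k\,d\mu$ loses no mass at the boundary. The first two terms of \eqref{eq_split} are bounded. By the second bound, the region where some $\ell_{j,k}<\eta$ has mass at most $C\eta$. Let $t\theta$ be a point outside this region, with $\theta\in\partial\Delta_k$ and $1-\tau\leq t\leq1$. If $\tau$ is small in terms of $\eta$, then $(f_kP_k)(t\theta)\leq2(f_kP_k)(\theta)$. By the first bound and regularity, $\Delta_k\setminus(1-\tau)\Delta_k$ has mass at most $C(\eta+\tau)$.

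(2) The last term of \eqref{eq_split} converges, and Fatou's lemma applies to the second. For $t<1$,
\[
\int f_k\,d\nu_k\geq\int f_k(t\theta)\,d\nu_k(\theta)\longrightarrow\int f(t\theta)\,d\nu(\theta),
\]
and we let $t\to1$. Finally, a sequence of affine minorants of the $g_k$ has a subsequence which either converges or tends to $-\infty$ on $\Int\Delta$. This gives the last assertion.
\end{proof}

\section{An integrated sufficient condition}\label{sec_radial}

In this section we prove Theorem~\ref{thm_radial}. Let $d\omega=n_i\,d\sigma$ on $E_i$, so that $d\mu=t^{r-1}dt\,d\omega(\theta)$ at the point $t\theta$.

\subsection{The assumption}
On the pyramid over $E_i$, the functions of \cite[Section~6.1]{Del23} are $J=-P/n_i$ and $K(x)=F(x)-(rP(x)+d_xP(x))/n_i$. An integration by parts gives
\[
W(s,\theta)=-\int_s^1\big((t-s)(K+J)(t\theta)+sJ(t\theta)\big)t^{r-1}dt .
\]
Since $J<0$ in the interior, $K+J\leq0$ implies $W>0$ for $0<s<1$.

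Inequality \eqref{eq_boundary} says that $W(0,\cdot)\geq0$, so it follows from the assumption by continuity. Conversely, suppose that it holds and that $F(0)\geq0$. By concavity of $F/P$, there is $s_0$ such that $F(s\theta)\geq0$ on $[0,s_0]$ and $F(s\theta)<0$ on $(s_0,1)$. As $\partial_s^2W=-F(s\theta)s^{r-1}$, the function $W(\cdot,\theta)$ is concave on $[0,s_0]$. If $s_0<1$, it is positive on $[s_0,1)$ by its definition. If $s_0=1$, then $P(\theta)>0$, because $F/P$ tends to $-\infty$ where $P$ vanishes, so $W>0$ just below $s=1$. In both cases $W>0$ on $(0,1)$.

\subsection{Proof of the equivalence}
Let $f\geq f(0)=0$ be convex, lower semicontinuous, and integrable for $\nu$ and $|F|d\mu$. On each ray, $f(t\theta)=\int_{[0,1)}(t-s)^+d\lambda_\theta(s)$ for a positive measure $\lambda_\theta$. Hence
\begin{equation}\label{eq_radial}
\cL(f)=\int_{\partial\Delta}\int_{[0,1)}W(s,\theta)\,d\lambda_\theta(s)\,d\omega(\theta)\geq0 .
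\end{equation}
For a linear form $p$, we have in the same way
\[
\cL(p)=p(\xi),\qquad\text{where }\xi=\int_{\partial\Delta}\theta\,W(0,\theta)\,d\omega(\theta).
\]

We claim that the open set $O=\{\theta: W(0,\theta)>0\}$ is non-empty. Otherwise $W(0,\cdot)=0$, so $\partial_sW(0,\cdot)\geq0$. The integral of this derivative is $-\cL(1)=0$, so it vanishes too. Choose $\theta$ such that the concave function $(F/P)(s\theta)$ is non-increasing; all directions in some half-space qualify. Since $W>0$ for small $s>0$, the function $F(s\theta)$ is negative for arbitrarily small $s$, hence on all of $(0,1)$. Then $W(\cdot,\theta)$ is increasing, which contradicts $W(1,\theta)=0$.

Now suppose that $\cL$ is $1$-positive, and that $g_k=p_k+f_k$ are continuous and normalized with $\limsup\cL(g_k)\leq0$. We have $\cL(p_k)\geq c|p_k|$ with $c>0$, and $\cL(f_k)\geq0$, so $p_k\to0$. Lemma~\ref{lem_compact} gives an admissible $f\geq f(0)=0$ with $\int fP\,d\mu=1$ and $\cL(f)\leq0$.

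By \eqref{eq_radial}, $f$ is linear on each ray and vanishes on $O$. Extend it to $M\otimes\bbR$ by homogeneity. It vanishes on the convex cone generated by $O$, which contains $\xi$ in its interior. By $1$-positivity, $p(\xi)\geq0$ for all $p\in\cK$, so $f$ is non-decreasing in the direction $\xi$. For any $x$ and large $t$, we get $f(x)\leq f(x+t\xi)=0$. Thus $f=0$, a contradiction. \qed

\section{Polarizations close to the anticanonical line bundle}\label{sec_Fano}

\begin{proof}[Proof of Corollary~\ref{cor_Fano}]
We may assume $r\geq1$. All conditions are invariant under scaling, so we work with $\bbQ$-line bundles. We recall from \cite[Section~10]{Del23} that $-K_X$ has an eigensection with the following properties. All $n_D$ are positive, $n_D=1$ if $D$ is $G$-stable or of type $a$, and $F(x)=rP(x)+d_xP(x)$. For $-K_X$ we therefore have $F(0)>0$, and
\begin{equation}\label{eq_Fano}
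P(\theta)-\int_0^1F(t\theta)\,t^rdt=\int_0^1P(t\theta)\,t^rdt\geq c>0\qquad\text{on }\partial\Delta .
\end{equation}

Let $L$ tend to $-K_X$. Fixing rational eigensections of a basis of the rational Picard group, we may assume that $\chi$ and the $n_D$ converge to their anticanonical values. Then $\Delta$, $P$, $S$ and $F$ converge as well. By (S1) and (S2), a facet on which $P$ is not identically zero comes from a divisor $D$ which is $G$-stable or of type $a$. Then $\varrho(D)$ is primitive, and $n_i=n_D\to1$. Hence $P/n_i-P$ tends to zero uniformly on all facets. By \eqref{eq_Fano}, both $F(0)>0$ and \eqref{eq_boundary} hold for $L$ close to $-K_X$, and Theorem~\ref{thm_radial} applies.
\end{proof}

\section{A necessary and sufficient condition in rank two}\label{sec_three}

This section proves Theorem~\ref{thm_three}. We first produce a non-trivial zero $g$ of the functional. We then show that the regions on which $g$ is affine are separated by full chords of $\Delta$, and use these chords to build a zero with at most three pieces.

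\subsection{The shape of the data}
Let $y$ be the linear form of the statement, which we may take non-zero. A non-zero vector in the span of the spherical roots is not orthogonal to all of $R_X^+$, so $y$ is injective on this span. There is thus at most one spherical root, and by (S3), $y$ is positive on it. After scaling $y$, we get coordinates $(x,y)$ with $d\mu=dx\,dy$ in which the spherical root, if there is one, is $(0,1)$. The cone $\cK$ is either the whole plane (the horospherical case) or the half-plane $\{p:\partial_yp\geq0\}$. We think of $y$ as the height.

The function $F/P$ depends only on $y$ and is constant or increasing, and $\int_\Delta F\,d\mu>0$. So there is $y_0\geq y_{\min}=\min_\Delta y$ with
\begin{equation}\label{eq_sign}
F<0\ \text{ on }(y_{\min},y_0),\qquad F>0\ \text{ on }(y_0,\infty).
\end{equation}
In particular, for $y_{\min}\leq a<a'<b$ and $\phi>0$ on $(a,b)$,
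\begin{equation}\label{eq_tail}
\int_a^b\phi F\,dy\geq0\quad\Longrightarrow\quad\int_{a'}^b\phi F\,dy>0 .
\end{equation}

In the non-horospherical case, write the lower boundary of $\Delta$ as $y=e(x)$, with $d\nu=\kappa(x)\,dx$ on it, and set
\[
\Gamma(x,y)=\int_{e(x)}^y(y-u)F(u)\,du-(y-e(x))\kappa(x).
\]

\begin{lem}\label{lem_lower}
In the non-horospherical case, there are at most two lower facets, and only one if there is no color of type $a$. For each of them, the points strictly above it where $\Gamma\geq0$ form a convex set. This remains true if $S$ is increased.
\end{lem}

\begin{proof}
By (S1), a lower facet comes from a color. If there is no color of type $a$, then by (S2) the facet is horizontal and $\kappa=0$. In this case $\Gamma$ depends only on $y$, vanishes to second order at $y_{\min}$, and satisfies $\Gamma''=F$. The set is a half-strip by \eqref{eq_sign}.

Otherwise the spherical root is a simple root $\alpha$. It pairs non-negatively with the other simple roots, so it is orthogonal to them, and all $\ell_\beta$ with $\beta\neq\alpha$ are constant. The lower facets then come from the two colors moved by $\alpha$, and $d\sigma=dx$ on them because $\varrho(D)(\alpha)=1$. Translate $y$ so that $\ell_\alpha=2y$. Up to a common factor, $F=S'y-1$ for a constant $S'$, and $\kappa=e\geq0$. For $y>e$, the inequality $\Gamma\geq0$ becomes
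\[
\frac2{y-e}+\frac1{y+2e}\leq S' ,
\]
and the left side is convex where $e$ is affine.
\end{proof}

\subsection{Reduction to the semistable case}
Assume, for a contradiction, that $\cL$ is $m$-positive, with $m=2$ or $3$ as in the theorem, and that $(X,L)$ is not $G$-uniformly K-stable. Put the origin at the barycenter of $P\,d\mu$, and let
\[
\cL_0(f)=\int_\Delta d_zf(z)P(z)\,d\mu=\int_{\partial\Delta}fP\,d\omega+\sum_\alpha\int_\Delta f\frac{\ell_\alpha(0)P}{\ell_\alpha}\,d\mu-n\int_\Delta fP\,d\mu .
\]
It vanishes on affine functions, and $\cL_0(p+f)\geq\int fP\,d\mu$ for continuous normalized functions. In the non-horospherical case we modify $\cL_0$. We push the measures in the sum, and the part of $P\,d\omega$ on the lower facets, vertically to the upper boundary. This can only increase $\cL_0$ on admissible functions, and does not change it on trivial ones.

For $t\geq0$, the functional $\cL+t\cL_0$ comes from a regular datum whose boundary measure has no atoms. It is $m$-positive and satisfies \eqref{eq_sign} and Lemma~\ref{lem_lower}. For $t\geq S$ it is non-negative on continuous admissible functions. Let $t_0\geq0$ be the least $t$ with this property. There are $t_k\to t_0$ and continuous normalized $g_k$ with $\limsup(\cL+t_k\cL_0)(g_k)\leq0$. This follows from minimality if $t_0>0$, and from our assumption if $t_0=0$.

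We now write $\cL$ for $\cL+t_0\cL_0$, and update $F$, $\nu$ and $y_0$ accordingly. By Lemma~\ref{lem_compact} there is a normalized $g$ with $\cL(g)\leq0$. By $1$-positivity, $g$ is not affine.

\subsection{Cells}
For a slope $p$, let $l_p$ be the largest affine minorant of $g$ with slope $p$. The \emph{contact set} $C_p=\{g=l_p\}$ is non-empty, compact and convex, and $\{(p,z):z\in C_p\}$ is closed. We will often use the following remark.
\begin{itemize}
\item[($*$)] If $g$ is affine on a segment with an inner point in $C_p$, then the segment lies in $C_p$. In particular, if segments of $C_p$ and $C_{p'}$ cross transversally at inner points, then $p=p'$.
\end{itemize}
Let $\Delta^*\subset\Int\Delta$ be the set of points where $g$ is differentiable. It has full measure, and $dg$ is continuous on it. The \emph{cell} of $v\in\Delta^*$ is $C(v)=C_{d_vg}$. A cell is \emph{flat} if its slope lies in $\partial\cK$. Flat cells occur only in the non-horospherical case. There $g$ is non-decreasing in $y$, so a flat cell contains all points of $\Delta$ vertically below its points.

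Put $\mu_-=F^+d\mu$ and $\mu_+=\nu+F^-d\mu$, so that $\cL=\mu_+-\mu_-$. We use Strassen's theorem \cite{Str65}, in the following form (see also \cite[Chapter~XI]{Mey66}). Consider a convex cone of continuous functions on a compact metric space, containing the constants and stable under maxima. If $\mu_+\geq\mu_-$ on this cone, there is a Markov kernel $(\pi_v)$ with $\mu_+=\int\pi_v\,d\mu_-(v)$ and $\int f\,d\pi_v\geq f(v)$ for all $f$ in the cone.

We apply it to the continuous admissible functions. If $l$ is the tangent function of $g$ at $v$, then $\int g\,d\pi_v\geq\int l\,d\pi_v\geq g(v)$. The same argument shows that $\cL\geq0$ on all integrable admissible functions. Since $\cL(g)\leq0$, equality holds for $\mu_-$-almost every $v$. Hence:
\begin{itemize}
\item[($**$)] The measure $\pi_v$ is carried by $C(v)$. Its barycenter is $v$ if $C(v)$ is not flat, and lies on the upward vertical ray from $v$ otherwise.
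\end{itemize}
Let $A\subset\Delta^*$ be a measurable union of fibers of $dg$. By ($**$), the interior part of $\int_A\pi_v\,d\mu_-$ is $\mu_+|_A$. Its boundary part is a measure $\nu_A\leq\nu$, carried by the cells of the points of $A$. For bounded Borel $\psi$ we get
\begin{equation}\label{eq_local}
\int\psi\,d\nu_A-\int_A\psi F\,d\mu=\int_A\Big(\int\psi\,d\pi_v-\psi(v)\Big)d\mu_-(v).
\end{equation}

\subsection{Contact sets have no interior extreme points}
Let $y_{\min}<\eta<y_0$. The function $H\mapsto\int_\eta^H(u-\eta)(H-u)F(u)\,du$ vanishes to second order at $\eta$. It is strictly concave up to $y_0$, then convex and unbounded. So it has a unique zero $H(\eta)>y_0$, which depends continuously on $\eta$.

Suppose that $y_0<H\leq H(\eta)$, that $w\geq0$ has positive integral over $(y_{\min},\eta)$, and that $w(u)/(u-\eta)$ is non-increasing for $u>\eta$. Then \eqref{eq_sign} gives
\begin{equation}\label{eq_compare}
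\int_{y_{\min}}^H(H-u)wF\,du<\frac{w(y_0)}{y_0-\eta}\int_\eta^H(H-u)(u-\eta)F\,du\leq0 .
\end{equation}
Taking $w=(u-\eta')^+$ with $\eta'<\eta$ shows that $H(\eta)$ is strictly decreasing in $\eta$.

\begin{lem}\label{lem_height}
Let $v\in\Int\Delta$ with $y(v)<y_0$. Every contact set containing $v$ reaches the height $H(y(v))$.
\end{lem}

\begin{proof}
\emph{Step 1. The statement holds for almost every $v$.} Otherwise there are $\eta<y_0<H<H(\eta)$ and a compact set $Z_0\subset\Delta^*\cap\{y<\eta\}$ of positive measure whose cells lie in $\{y\leq H\}$. The union $Z$ of these cells is compact. Let $w(u)$ be the length of $Z\cap\{y=u\}$.

Choose one point of $Z_0$ in each of these cells. For $\eta<u_1<u_2$, join each point of $Z$ at height $u_2$ to the chosen point of a cell containing it. By ($*$), two such segments do not meet above the height $\eta$. Their horizontal distance at height $u_1$ is therefore at least $(u_1-\eta)/(u_2-\eta)$ times their distance at height $u_2$. So $w(u)/(u-\eta)$ is non-increasing, and $\int_Z(H-y)F\,d\mu<0$ by \eqref{eq_compare}. But \eqref{eq_local}, with $A=Z\cap\Delta^*$ and $\psi=H-y$, shows that this integral is non-negative.

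\emph{Step 2. Reduction to two contact sets.} Now fix any $v$, and let $H=H(y(v))$. By Step~1 and passage to the limit, the subdifferential $\partial g(v)$ is the convex hull of those of its elements $p$ for which $C_p$ meets the line $\{y=H\}$. It suffices to show that the corresponding intervals of this line meet pairwise. They then have a common point, which lies in $C_p$ for all $p\in\partial g(v)$. Note also that the line meets $\Int\Delta$, by Step~1 applied to points lower than $v$.

\emph{Step 3. Two such intervals meet.} Suppose that contact sets $C_1,C_2$ containing $v$ cut out disjoint intervals, and pick points $z_1,z_2$ in them. Let $T$ be the triangle $vz_1z_2$, so that $T\cap\partial\Delta\subset\{z_1,z_2\}$. The open set $U=\Int T\setminus(C_1\cup C_2)$ is non-empty. For $z\in U\cap\Delta^*$, ($*$) shows that $C(z)\cap\{y\leq H\}\subset T$. In particular $C(z)$ is not flat.

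Let $A$ be the union of the fibers of $dg$ which meet $U$. Then $A\cap\{y\leq H\}=U$ up to a null set. Equation~\eqref{eq_local} with $\psi=(H-y)^+$ and Jensen's inequality give $\int_U(H-y)F\,d\mu\leq0$. On the other hand, $U$ meets each segment from $v$ to $[z_1,z_2]$ in a final subsegment. In polar coordinates at $v$, the definition of $H$ and \eqref{eq_tail} give the opposite inequality.

So equality holds in Jensen's inequality. For $\mu_-$-almost every $z\in U$, the measure $\pi_z$ is then carried by $\{y\leq H\}$, hence by $T$. Since $\nu$ has no atoms, this gives $\mu_-(U)\leq\mu_+(U)$, that is, $\int_UF\,d\mu\leq0$. This is impossible, because \eqref{eq_sign} gives
\[
0=\int_U(H-y)F\,d\mu<(H-y_0)\int_UF\,d\mu .\qedhere
\]
\end{proof}

\begin{lem}\label{lem_hull}
Every contact set is the convex hull of its intersection with $\partial\Delta$.
\end{lem}

\begin{proof}
We first show that the open set $O=\{p:C_p\subset\Int\Delta\}$ is empty. The Legendre transform of $g$ is differentiable almost everywhere, so otherwise there is $p\in O$ with $C_p=\{v\}$. By Lemma~\ref{lem_height}, $y(v)\geq y_0$. If $y(v)>y_0$, then $\cL(\max(g,l_p+\varepsilon))<\cL(g)=0$ for small $\varepsilon>0$, which is impossible.

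So $y(v)=y_0$. Put $p_s=p-s\,dy$, and let $s\geq0$ be maximal with $p_s\in\partial g(v)$. Then $C_{p_s}\cap\{y\geq y_0\}=\{v\}$. Lemma~\ref{lem_height} forbids $C_{p_s}$ to contain interior points below $y_0$, so $C_{p_s}=\{v\}$. For $s'$ slightly larger than $s$, we get $p_{s'}\in O$ and $C_{p_{s'}}\subset\{y<y_0\}$. This contradicts Lemma~\ref{lem_height} again.

If the lemma failed for $C_p$, some affine function $h$ would be positive at a point of $C_p$ and negative on $C_p\cap\partial\Delta$. For small $\varepsilon>0$, the function $g-l_p-\varepsilon h$ would be positive on $\partial\Delta$ and have a negative minimum. Then $p+\varepsilon\,dh\in O$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{thm_three}}
A \emph{chord} is the intersection of $\Delta$ with a line meeting $\Int\Delta$. By Lemma~\ref{lem_hull}, a cell is either a chord, or a two-dimensional set whose boundary in $\Int\Delta$ consists of chords. We call all these chords \emph{cuts}. Cuts exist because $g$ is not affine, and by ($*$) no cell has points on both sides of a cut. By ($**$), $\cL(f)=0$ for every continuous $f$ which is affine on each cell and independent of $y$ on each flat cell. We find such an $f$ contradicting $m$-positivity.

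In the horospherical case, take $f=h^+$, where $h$ is an affine equation of a cut. In the other case, the same choice works if some cut is vertical, and $f=y$ works if no cell is flat. So assume that flat cells exist and that no cut is vertical. Then each flat cell is two-dimensional, of the form
\[
C=\{a\leq x\leq b,\ e(x)\leq y\leq\tau(x)\},
\]
and there are countably many of them. The points $(x,e(x))$ with $a<x<b$ lie in no other cell. The function $\psi=\tau(x)-y$ is concave, non-negative on $C$ and decreasing in $y$. So \eqref{eq_local} gives $\int_a^b\Gamma(x,\tau(x))\,dx\geq0$. We may thus mark a point $(x,\tau(x))$, with $a<x<b$, at which $\Gamma\geq0$.

We claim that two flat cells $C_1,C_2$ cannot have their marked points $z_1,z_2$ above the same lower facet. Otherwise $\Gamma\geq0$ on $[z_1,z_2]$ by Lemma~\ref{lem_lower}. Let $T$ be the part of $\Delta$ below this segment, and let $h$ be the affine function vanishing on the segment with $\partial_yh=-1$. Let $U$ be the set of points of $\Delta^*\cap\Int T$ whose cell is not flat, and let $A$ be the union of the fibers of $dg$ which meet $U$. The vertical sides of $T$ lie in $C_1$ and $C_2$, so by ($*$) these cells meet $\{h>0\}$ only inside $T$. Equation~\eqref{eq_local} with $\psi=h^+$ gives
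\[
\int_UhF\,d\mu-\int_Th\,d\nu_A\leq0 .
\]

Compute the left side along vertical lines. A line meeting no flat cell contributes at least the value of $\Gamma$ on $[z_1,z_2]$, which is non-negative. On a line through the interior of a flat cell, $\nu_A$ does not contribute and $U$ is an upper subsegment. By \eqref{eq_tail}, the contribution is positive whenever this subsegment is non-empty. That is the case near the end of $C_1$ facing $C_2$, where $\tau-e\to0$ because no cut is vertical. The left side is therefore positive, which proves the claim.

So there are at most as many flat cells as lower facets. If there is one, let $\{h=0\}$ be a cut bounding it, with $\partial_yh=1$. Then $h\leq0$ on the cell, and $f=h^+$ works.

If there are two, then $X$ has a color of type $a$ and $m=3$. A segment joining their interiors leaves them through cuts $\{h_1=0\}$ and $\{h_2=0\}$, with $\partial_yh_i=1$. We have $h_i\leq0$ on $C_i$ and $h_i\geq0$ on the other cell, so the sets $\{h_i<0\}$ are disjoint in $\Delta$. The function
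\[
f=y+h_1^-+h_2^-=\max(y,\,y-h_1,\,y-h_2)
\]
has the required properties. \qed

\section{Example: Blowup of the quadric threefold along a conic}\label{sec_example}

We derive the combinatorial data directly, with normalizations that differ from those of \cite[Section~9]{Del23}. Write the quadric as $q(z)=z_+z_-$ in $\bbP(\bbC^3\oplus\bbC^2)$ and the conic as $z_+=z_-=0$, with $G=\SL_2\times\bbC^*$. The coordinate ring is the sum of the modules $\mathcal H_jz_+^az_-^b$, where $\mathcal H_j$ is the space of harmonic polynomials of degree $j$. We give this module the weight $(x,y)=(a-b,j)$. It has dimension $2y+1$ and vanishes to order $a+b$ along the conic. So $M=\{(x,y)\in\bbZ^2:x+y\text{ even}\}$, and up to scaling the ample line bundles on the blowup have moment polytopes
\[
\Delta=\{0\leq y\leq1,\ |x|\leq s-y\},\qquad s>1 .
\]
The variety is not horospherical. The root $(0,1)$ is not in $M$, so there is no color of type $a$.

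Up to a common factor, $P=y$, $F=Sy-1$ and $d\mu=dx\,dy$. The measure $d\nu$ is $2y\,dy$ on the slanted sides, $dx$ on the top and zero on the bottom. We find
\[
S=\frac{12s-3}{3s-2}\in(4,9),\qquad\cL(x)=0,\qquad\cL(y)=\frac{6s^2-12s+7}{6(3s-2)}>0 .
\]

\begin{proof}[Proof of Corollary~\ref{cor_quadric}]
By Theorem~\ref{thm_three} and \cite[Corollary~A.2]{Del23}, it suffices to prove $\cL(h^+)>0$ for every affine $h$ which changes sign on $\Delta$ and has $\partial_yh\geq0$.

\emph{Case 1: $h\leq0$ on the bottom edge.} Let $\Theta(c)=\cL((y-c)^+)$. Then $\Theta(0)>0$, $\Theta'(0)=0$, $\Theta(1)=0$ and $\Theta'(1)<0$. Moreover $\Theta''=4c-2(s-c)(Sc-1)$ is convex and positive at $0$. Hence $\Theta>0$ on $[0,1)$. The horizontal average $\bar f(y)=\frac12\int_{-1}^1h^+(\xi(s-y),y)\,d\xi$ is convex, non-negative, non-zero, and vanishes at $0$, so $\cL(\bar f)>0$. Convexity on horizontal lines gives $\cL(h^+)\geq\cL(\bar f)$.

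In the remaining cases, the line $\{h=0\}$ passes through an inner point of the bottom edge.

\emph{Case 2: its other end is on a slanted side.} By symmetry, we may assume that it joins $(a-s,0)$ to $(b-s,b)$. Let $k$ be the affine function vanishing on it with $k(-s,0)=1$. Then $\partial_yk=1/a-1/b$, and
\[
\cL(k^+)=\frac{b^2}3-\frac{(S-4)ab}{24},\qquad\cL(k^-)=\cL(k^+)+\Big(\frac1b-\frac1a\Big)\cL(y).
\]
For $a\leq b$ we need the first quantity, which is positive because $S<9$. For $b\leq a\leq2s$ we need the second. It is concave in $a$, positive at $a=b$, and positive at $a=2s$ by Case~1.

\emph{Case 3: its other end is inside the top edge.} We may assume $\partial_xh=1$. Put $w_0=h(s,0)$ and $w_1=h(s-1,1)$, so that $0<w_1<2s-2$ and $0\leq w_0\leq w_1+1$. Then
\[
24\cL(h^+)=8w_0+16w_1+(4-S)w_0^2+(4-2S)w_0w_1+(16-3S)w_1^2 .
\]
This is concave in $w_0$, and positive at $w_0=0$ by Case~1. At $w_0=w_1+1$ it equals $12-S+6(S-4)w_1(2s-2-w_1)>0$.
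\end{proof}

\begin{rem}\label{rem_strict}
Take $s=13/12$, so that $S=8$. With the origin at $(0,1/2)$, where $F>0$, we get $W(0,\theta)=y(\theta)(n_i^{-1}-2)\geq0$, and Theorem~\ref{thm_radial} applies. For any origin, at height $\eta$, we have $K+J=8y-1-(4y-\eta)/n_i$. Non-positivity requires $\eta\geq1/2$ on the top edge and $\eta\leq s/3$ near the bottom corners. So $K+J\leq0$ fails for every origin.
\end{rem}

\section{No bound on the number of pieces}\label{sec_unbounded}

We prove Theorem~\ref{thm_unbounded}. In this section $\cK$ is the whole plane. We build a non-negative functional whose zeros are affine along segments ending on a curved arc inside the polygon, and then perturb it.

\subsection{The weight}
On the region $\{x>0,\ -1<y<11\}$, consider
\[
P=x(y+1)(11-y),\qquad F=P\Big(1-\frac3{y+1}-\frac2{11-y}-\frac cx\Big).
\]
For points $v$ and $z$, write $F_t=F((1-t)v+tz)$ and set
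\[
B(v,z)=\int_0^1t(1-t)F_t\,dt,\qquad I(v,z)=\int_0^1(1-t)^2F_t\,dt .
\]
For $c=0$ we have $F=x(y-3)(8-y)$. With $v=(1,0)$, this gives $F(v)<0$ and
\[
60B(v,(x,y))=x(33y-2y^2-120)-(y-10)(y-12).
\]
At $z=(0,10)$ the differential of $B(v,\cdot)$ is non-zero, and
\[
60B(v,z+\xi(-1,5))=10\xi^2+50\xi^3,\qquad I(v,z)=-\frac{13}6,\qquad\int_0^1tF_t\,dt=\frac16 .
\]
Move $z$ slightly along the curve $B(v,\cdot)=0$ into $\{x>0\}$. Then fix a small $c>0$, adjusting $z$ to stay on the curve. The signs above, and the sign of the curvature of the curve, persist. In new affine coordinates, again called $(x,y)$, we have $v=(0,0)$, and the points $z(\xi)=(\xi,1)$ satisfy
\[
F(v)<0,\qquad B(v,z(\xi))=b\xi^2+O(\xi^3),\qquad I_0:=I(v,z(0))<0,\qquad\int_0^1tF(0,t)\,dt>0,
\]
with $b>0$. The factors of $P$ are positive near $[v,z(0)]$.

\subsection{A semistable model}
Let $\gamma(u)=(u^2,-u)$, and evaluate $B$ and $I$ at $(\gamma(u),z(\xi))$. Differentiating
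\[
B(\gamma(u),z(0))=(1+u)^{-3}\int_{-u}^1(y+u)(1-y)F(0,y)\,dy+O(u^2)
\]
gives $\partial_uB=I_0$ at $u=\xi=0$. So the vector field
\[
\dot\xi=-(\xi+2u+u^2)I,\qquad\dot u=(1+u)B
\]
has a hyperbolic saddle at the origin. Its unstable manifold is a smooth graph $u(\xi)$ tangent to the $\xi$-axis, and it satisfies
\begin{equation}\label{eq_ODE}
u'(\xi+2u+u^2)I+(1+u)B=0 .
\end{equation}
Comparing terms of order two gives $u=-b\xi^2/(3I_0)+O(\xi^3)$. Each small value $u>0$ is therefore taken at two points $\xi_-(u)<0<\xi_+(u)$, both of size comparable to $\sqrt u$.

Fix a small $u_0>0$, and let $\Delta$ be the triangle with vertices $\gamma(u_0)$ and $z(\xi_\pm(u_0))$. For $\xi_-(u_0)\leq\xi\leq\xi_+(u_0)$, we call \emph{needle} the segment
\[
\Phi(\xi,t)=(1-t)\gamma(u(\xi))+tz(\xi),\qquad0\leq t\leq1 .
\]
The Jacobian of $\Phi$ is $j=(1-t)u'(\xi+2u+u^2)+t(1+u)$, which is positive for $t>0$. The boundary of the parameter rectangle runs once around $\partial\Delta$, and once in each direction along an arc of $\gamma$. By the degree formula, the needles fill $\Delta$ and cover almost every point exactly once.

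For $0<u\leq u_0$, the two needles starting at $\gamma(u)$ have equations $n_u^\pm=0$, where
\[
n_u^\pm=\pm\big(x-u^2-s_\pm(u)(y+u)\big),\qquad s_\pm(u)=\frac{\xi_\pm(u)-u^2}{1+u}.
\]
We record that
\begin{equation}\label{eq_signs}
n_a^\pm(\gamma(u))=\pm(u-a)(u+a+s_\pm(a)),\qquad n_a^\pm(z(\xi))=\pm(\xi-\xi_\pm(a)).
\end{equation}
In particular, $\gamma(u)\in\Int\Delta$ for $0\leq u<u_0$.

On the side $y=1$ of $\Delta$, put the measure $w(\xi)\,d\xi$, where $w=\int_0^1jF(\Phi)\,dt>0$. Put no mass on the other sides. Let $\cL_*$ be the functional of this datum.

\begin{lem}\label{lem_model}
The functional $\cL_*$ is non-negative on continuous convex functions. Its piecewise linear convex zeros are exactly the affine functions. It also vanishes on a convex function $f_*\colon\bbR^2\to\bbR$ which is not affine on the side $y=1$ of $\Delta$.
\end{lem}

\begin{proof}
We have
\[
\cL_*(f)=\int\Big(w(\xi)f(z(\xi))-\int_0^1f(\Phi)F(\Phi)j\,dt\Big)d\xi .
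\]
By the choice of $w$ and by \eqref{eq_ODE}, the bracket vanishes if $f$ is affine on the needle. Its value on $(s-t)^+$ is $\Theta(s)=-\int_0^s(s-t)jF\,dt$. We have $\Theta(0)=\Theta'(0)=\Theta(1)=0$ and $\Theta'(1)=-w<0$. By concavity of $F/P$, the function $\Theta$ is strictly convex, then concave, then possibly convex. So $\Theta>0$ on $(0,1)$. Hence $\cL_*(f)\geq0$ for convex $f$, with equality exactly when $f$ is affine on every needle.

Let $f$ be such a zero, piecewise linear and not affine. No needle crosses a crease of $f$ transversally at an inner point. Since $\gamma$ contains no segment, every crease lies in a needle. A lowest point of the union of the creases is then interior to $\Delta$, and all creases leave it strictly upwards. The domain of linearity below this point has a reflex angle there, contradicting its convexity.

To construct $f_*$, let $u_1=u_0/2$ and $\tau_u=x-u^2+2u(y+u)$. Choose $k$ so large that $s_-(u)<-2u-2/k$ on $[u_1,u_0]$. We have
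\[
\partial_u(e^{ku}\tau_u)=ke^{ku}\big(x-u^2+(2u+2/k)(y+u)\big).
\]
So there are positive numbers $a^\pm$ and positive continuous functions $\lambda^\pm$ with
\[
e^{ku_1}\tau_{u_1}=a^+n_{u_1}^+-a^-n_{u_1}^-,\qquad\partial_u(e^{ku}\tau_u)=\lambda^+(u)n_u^+-\lambda^-(u)n_u^- .
\]
For $u_1\leq u\leq u_0$, set
\[
l_u^\pm=a^\pm n_{u_1}^\pm+\int_{u_1}^u\lambda^\pm(t)n_t^\pm\,dt,\qquad f_*=\max\Big(0,\ \max_ul_u^+,\ \max_ul_u^-\Big).
\]
Then $l_u^+-l_u^-=e^{ku}\tau_u$ vanishes at $\gamma(u)$. By \eqref{eq_signs}, for $t,u\in[u_1,u_0]$, the function $n_t^\pm$ has the sign of $u-t$ at $\gamma(u)$ and at $z(\xi_\pm(u))$, and it is negative at $z(\xi_\mp(u))$.

It follows that $f_*=l_u^\pm$ at both ends of the needle of $\xi_\pm(u)$, hence on the whole needle. The remaining needles lie in the triangle with vertices $\gamma(u_1)$ and $z(\xi_\pm(u_1))$, on which $f_*=0$. So $\cL_*(f_*)=0$. Finally, $f_*>0$ at $z(\xi_\pm(u_0))$.
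\end{proof}

\begin{rem}\label{rem_MA}
The subdifferential of $f_*$ at the interior point $\gamma(u_1)$ contains a non-degenerate triangle. So $f_*$ minimizes $\cL_*$ among convex functions without solving the homogeneous Monge--Ampère equation.
\end{rem}

\subsection{Perturbation}
Fix $m$. Since $f_*$ is not affine on the side $y=1$, a small change of $w$ makes the functional negative on $f_*$ while keeping it zero on affine functions. Next add a very small multiple of $f\mapsto\int f\,d\nu_1-\int fP\,d\mu$. Here $\nu_1$ is a measure on $\partial\Delta$, with density between two positive constants, which has the same mass and barycenter as $P\,d\mu$. We obtain a regular datum whose functional $\cL'$ vanishes on affine functions and satisfies $\cL'(f_*)<0$.

For small $\varepsilon>0$, the functional $(1-\varepsilon)\cL_*+\varepsilon\cL'$ is $m$-positive. Otherwise there are $\varepsilon_k\to0$ and normalized maxima $f_k$ of $m$ affine functions with
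\[
0\leq(1-\varepsilon_k)\cL_*(f_k)\leq-\varepsilon_k\cL'(f_k)\leq C\varepsilon_k .
\]
In particular $\cL'(f_k)\leq0$, so a subsequence converges by Lemma~\ref{lem_compact}(1). By part (2), the limit is a non-affine piecewise linear zero of $\cL_*$. This contradicts Lemma~\ref{lem_model}.

Fix such an $\varepsilon$. We now have a regular datum whose functional is $m$-positive and negative on $f_*$. By Lemma~\ref{lem_compact} again, both properties persist along any sequence of data converging to it, provided these are regular with a common $\delta$ and their functionals vanish on affine functions.

\subsection{End of the proof of Theorem~\ref{thm_unbounded}}
It remains to approximate our datum by data of smooth varieties. Rescaling the $\ell_j$ and $\nu$, we may assume that all $c_j$ equal $2$.

We may also assume that $d\nu=\rho P\,ds$, where $\rho$ is a positive step function with a jump inside each side. Indeed, after approximating the density in $L^1$, we restore the vanishing on affine functions by adding a small constant on each side. This is possible because three points, one inside each side of a triangle, are never collinear. Now displace one jump on each side, with parameters $\tau\in\bbR^3$. For the same reason,
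\[
\Psi(\tau)=\big(\cL^\tau(1),\cL^\tau(x),\cL^\tau(y)\big)
\]
is a local diffeomorphism, with $\Psi(0)=0$.

To each step attach the outer normal of Euclidean length $1/\rho$. The primitive vectors of the lattices $N_k=k^{-1}\bbZ^2$ become dense as $k\to\infty$. So we can approximate these normals by primitive vectors of $N_k$ whose directions are distinct and in the correct cyclic order. Replace each side of $\Delta$ by a convex broken line with these normals, breaking over the jumps.

Then resolve each vertex by the Hirzebruch--Jung procedure, with new edges so short that their total mass tends to zero. The new normals lie in the triangle spanned by $0$ and the two adjacent normals, so they stay bounded. We obtain polygons $\Delta_k^\tau$, Delzant for $N_k$, which we can take continuous in $\tau$. Finally, approximate the $\ell_j$ by affine functions $\ell_{j,k}$ with slopes in $N_k$.

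Up to a common factor, the lattice measures are $dx\,dy$ and, on an edge with primitive normal $u$, $d\sigma=ds/|u|$. So the data with boundary measure $P_k\,d\sigma$ are regular with a common $\delta$, and converge to the datum of $\cL^\tau$ uniformly in $\tau$. Their maps $\Psi_k$ converge uniformly to $\Psi$. By Brouwer degree, $\Psi_k(\tau_k)=0$ for some $\tau_k\to0$. For large $k$, the resulting functional is $m$-positive and negative on $f_*$.

The polytope
\[
\{(z,t_1,t_2,t_3): z\in\Delta_k^{\tau_k},\ 0\leq t_j\leq\ell_{j,k}(z)\}
\]
is Delzant. It defines a Kähler class on a smooth projective toric fivefold $X$, which is a bundle of toric surfaces over $(\bbP^1)^3$. This variety is horospherical of rank two under $\SL_2^3\times(\bbC^*)^2$, with polygon $\Delta_k^{\tau_k}$ and functions $\ell_\alpha=\ell_{j,k}$. Its functional \eqref{eq_L} is the one just built.

This functional is also the restriction of Donaldson's toric functional to functions of $z$. If the class contained a cscK metric, that metric could be taken torus invariant, and integration by parts \cite[Lemma~3.3.5]{Don02} would make the functional non-negative on convex functions. So there is no such metric.

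For $n>5$, take $X\times\bbP^{n-5}$. This only adds constant functions $\ell_\alpha$, which multiplies $\cL$ by a positive constant. \qed

\end{document}
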